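\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\xarr}{\xrightarrow}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\End}{\opn{End}}
\newcommand{\Mor}{\opn{\mathsf{Mor}}}
\newcommand{\Seq}{\opn{\mathsf{Seq}}}
\newcommand{\Mod}{\opn{\mathsf{Mod}}}
\newcommand{\fmod}{\opn{\mathsf{mod}}}
\newcommand{\pj}{\opn{\mathsf{prj}}}
\newcommand{\add}{\opn{\mathsf{add}}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\KKK}{\mathsf{K}}
\newcommand{\DDD}{\mathsf{D}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
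\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}

\title{Derived categories of curved and periodic $N$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iyama, Kato and Miyachi identified the derived category of $N$-complexes over a module category $\cA$ with the ordinary derived category of $\Mor_{N-2}(\cA)$. We extend this equivalence to complexes with $d^N=w$, for any potential $w$ on any exact category. One explicit functor gives the equivalence for homotopy, absolute derived, coderived and contraderived categories. We then determine the gradings for which a result of this type holds: the derived category of $\z/m$-graded $N$-complexes is, over every abelian category, a derived category of objects with square-zero differential if and only if $N$ divides $2m$.
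\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Complexes with $d^N=0$ go back to Mayer \cite{Ma}, and their homological algebra was developed by Kapranov and Dubois-Violette \cite{Ka,D}. For an $Ab3$-category $\cA$ with a set of compact projective generators, Iyama, Kato and Miyachi \cite[Theorems 4.2 and 4.10]{IKM1} proved a triangle equivalence
\begin{equation}\label{IKM}
\DDD_N(\cA)\simeq\DDD(\Mor_{N-2}(\cA))
\end{equation}
and its bounded versions. Here $\Mor_{N-2}(\cA)$ consists of the diagrams $A_1\to\cdots\to A_{N-1}$ in $\cA$. In \cite{IKM2} they obtained an analogue for the homotopy category of any additive category, and deduced \eqref{IKM} for $Ab4$-categories with enough projectives. See also \cite{BHN}, and \cite{GHJS} for an extension to other shapes by tilting theory.

These results concern $\z$-graded complexes with $d^N=0$. But $N$-differentials also occur on ungraded and $\z/m$-graded objects \cite{D}, and the equation $d^N=w$ defines matrix factorizations with $N$ factors \cite{BHS,Tr}. In these settings the triangulated categories are typically periodic, so they have no tilting objects, and for $w\neq0$ there is no homology. We ask how far \eqref{IKM} extends in these two directions. It turns out that the potential $w$ is never an obstruction, while the period $m$ is subject to an exact divisibility condition.

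In section \ref{sec:K} we set up a framework containing both. A \emph{curved category of degree $n$} is a triple $\bE=(\cE,U,w)$, where $U$ is an automorphism of an additive category $\cE$ and $w:1\to U^n$ is a natural transformation commuting with $U$. For $N=gn$, a \emph{curved $N$-complex} is a sequence with $X^{i+g}=UX^i$ and $d^N=w$. In section \ref{sec:D}, for exact $\cE$, we define the absolute derived, coderived and contraderived categories following Positselski \cite{Po}, and the usual derived category when $w=0$.

In section \ref{sec:eq} we prove the first main result. For even $N$, let $\Mor^\vee_{N-2}(\cE)$ be the category of representations in $\cE$ of the quiver of type $A_{N-1}$ whose arrows point to the middle vertex, and let $\sigma$ be its reflection.

\begin{theorem}[Theorem \ref{main}]\label{introA}
Let $\bE=(\cE,U,w)$ be an exact curved category of degree $n$, and $N\ge2$ a multiple of $n$. For $\natural=\mathrm{abs},\mathrm{co},\mathrm{ctr}$ or nothing, whenever the category is defined, there is a triangle equivalence
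\[
\DDD_N^\natural(\bE)\simeq
\begin{cases}
\DDD_2^\natural(\Mor_{N-2}(\cE),U,w)&\text{if }n=1,\\
\DDD_2^\natural(\Mor^\vee_{N-2}(\cE),\sigma U,w)&\text{if }n=2.
\end{cases}
\]
\end{theorem}

Neither projective objects nor regularity of $w$ are assumed. The equivalence \eqref{IKM} is a special case with $n=1$ and $w=0$ (Remark \ref{bounded}). The split exact structure gives the following, where $\Mor^{\mathrm{sm}}_{N-2}$ denotes diagrams of split monomorphisms, $\pj$ finitely generated projective modules, and $\opn{T}_{N-1}$ the upper triangular matrix ring.

\begin{corollary}[Corollary \ref{homotopy}]\label{introB}
\begin{enumerate}
\item For a curved category $(\cB,U,w)$ of degree $1$, there is a triangle equivalence $\KKK_N(\cB,U,w)\simeq\KKK_2(\Mor^{\mathrm{sm}}_{N-2}(\cB),U,w)$.
\item For any central element $w$ of any ring $R$, there is a triangle equivalence $\KKK_N(\pj R,1,w)\simeq\KKK_2(\pj\opn{T}_{N-1}(R),1,w)$.
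\end{enumerate}
\end{corollary}

In section \ref{sec:per} we turn to the derived category $\DDD_N^{(m)}(\cA)$ of $\z/m$-graded $N$-complexes. Call a triangulated category \emph{ordinary} if it is triangle equivalent to the derived category of pairs $(X,\,d:X\to SX)$ with $d^2=0$, for some abelian category $\cH$ with an automorphism $S$. This includes derived categories of $\z$-graded and of periodic complexes over any abelian category, and derived categories of DG rings with zero differential. Our second main result is the following.

\begin{theorem}[Theorem \ref{range}]\label{introC}
For $N\ge2$ and $m\ge1$, the following conditions are equivalent.
\begin{enumerate}
\item $N$ divides $2m$.
\item $\DDD_N^{(m)}(\cA)$ is ordinary for every abelian category $\cA$.
\item $\DDD_N^{(m)}(\Mod k)$ or $\DDD_N^{(m)}(\fmod k)$ is ordinary for some field $k$.
\item For some non-zero length category $\cA$, the category $\DDD_N^{(m)}(\cA)$ is ordinary with $\cH$ a length category.
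\end{enumerate}
\end{theorem}

Thus Theorem \ref{introA} has no analogue in any degree $n\ge3$, even for $w=0$ and with an arbitrary abelian category on the right-hand side. The reflection in degree $2$ cannot be avoided either (Remark \ref{twist}). For $N\nmid2m$, we do not decide whether $\DDD_N^{(m)}(\cA)$ can be ordinary for some particular $\cA\neq0$ outside the situations (3) and (4).

The closest earlier results beyond the $\z$-graded case are the following. For a regular normal element $w$ of a left noetherian ring $R$, Sun and Zhang \cite{SZ} describe $N$-fold factorizations by Gorenstein projective $\opn{T}_{N-1}(R/w)$-modules; see also \cite{FS2,LS}. So Corollary \ref{introB}(2) is essentially known for such $R$ and regular $w$. The chain of $2$-fold factorizations which defines our functor appears in \cite{SZ}, where it is used to form cokernels. We instead invert this functor directly, by a mapping cylinder followed by a push-out. The push-out is a variant of Verdier's elementary morphisms, used in \cite[Section 3.2]{IKM1}. Over a field, Saito \cite{Sa1} realized stable categories of certain self-injective algebras as periodic derived categories of hereditary algebras, by periodic tilting theory. Our obstruction is torsion in Grothendieck groups, whose computation is modelled on \cite{Kh,Sa2}.

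\section{Preliminaries}

We use the terminology of \cite{Bu} for exact categories, and enlarge the universe when this is needed to form a localization. In this section $\cF$ is an exact category equipped with a class $\cS$ of conflations for which $(\cF,\cS)$ is a Frobenius category. The projective-injective objects of $(\cF,\cS)$ are called \emph{contractible}. The stable category $\underline{\cF}$ is triangulated \cite{Ha}. A morphism which is invertible in $\underline{\cF}$ is a \emph{homotopy equivalence}.

\begin{definition}
A class $\cN$ of objects of $\cF$ is a \emph{null class} if it contains the contractible objects, is closed under retracts, and contains all three terms of a conflation of $\cF$ as soon as it contains two of them.
\end{definition}

The next two lemmas are standard.

\begin{lemma}\label{null}
Let $\cN$ be a null class.
\begin{enumerate}
\item $\cN$ is a thick subcategory of $\underline{\cF}$, and $\underline{\cF}/\cN$ is the localization of $\cF$ at the morphisms with cone in $\cN$.
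\item Each conflation of $\cF$ extends to a triangle of $\underline{\cF}/\cN$, naturally in the conflation.
\item Let $(\cF',\cS')$ be another such pair, and $G:\cF'\to\cF$ an exact functor sending contractible objects into $\cN$. Then $G^{-1}\cN$ is a null class, and $G$ induces a triangle functor $\underline{\cF'}/G^{-1}\cN\to\underline{\cF}/\cN$ which reflects isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A retract of $X$ in $\underline{\cF}$ is a retract in $\cF$ of $X\oplus I$ with $I$ contractible, and every triangle comes from a conflation in $\cS$. Hence $\cN$ is thick. Suppose that $f,f':X\to Y$ satisfy $f-f'=ba$, where $a:X\to I$ and $I$ is contractible. Then $f$ and $f'$ are the composites of $(f'\ b)$ with two sections of the homotopy equivalence $X\oplus I\to X$. Thus $\underline{\cF}$ is the localization of $\cF$ at the homotopy equivalences, and the claim follows.

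(2) Given a conflation $X\to Y\to Z$, take $X\to I\to\Sigma X$ in $\cS$ with $I$ contractible. The cone $C$ of $X\to Y$ is the push-out of $I\leftarrow X\to Y$, so there is a conflation $I\to C\xarr{s}Z$. Take an $\cS$-deflation $I'\to Z$ with $I'$ contractible. The cocone $C\times_ZI'$ of $s$ is an extension of $I'$ by $I$, so $s$ is invertible in $\underline{\cF}/\cN$. The connecting morphism is $Z\xarr{s^{-1}}C\to\Sigma X$. It is natural since a morphism of conflations extends to $I$, $C$ and $\Sigma X$.

(3) Clearly $G^{-1}\cN$ is a null class, and $G$ induces a functor $\underline{\cF'}\to\underline{\cF}/\cN$ with kernel $G^{-1}\cN$. The connecting morphisms of $GX\to GI\to G\Sigma X$ form an isomorphism $G\Sigma\simeq\Sigma G$. Any conflation $X\to Y\to Z$ in $\cS'$ has a morphism to $X\to I\to\Sigma X$ extending $1_X$. By the naturality in (2), this isomorphism, up to an overall sign, makes $G$ a triangle functor. Finally, a triangle functor with zero kernel reflects isomorphisms.
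\end{proof}

\begin{lemma}\label{formal}
Let $G:\cC\to\cX$, $F:\cX\to\cC$ and $P:\cX\to\cX$ be functors with natural transformations $1\xleftarrow{\pi}P\xarr{\nu}GF$ and $\varepsilon:FG\to1$. Let $W$ be a class of morphisms of $\cX$ with the two-out-of-three property which contains all $\pi_Y$, $\nu_Y$ and $G\varepsilon_X$. Then $G$ induces an equivalence $\cC[(G^{-1}W)^{-1}]\simeq\cX[W^{-1}]$.
\end{lemma}

\begin{proof}
If $f\in W$, then $Pf\in W$ and hence $GFf\in W$. So $F$ and $G$ descend to the localizations, where $\nu\pi^{-1}:1\to GF$ and $\varepsilon:FG\to1$ are isomorphisms.
\end{proof}

\section{Homotopy category of curved $N$-complexes}\label{sec:K}

In this section we define the homotopy category and give a criterion for an object to vanish in it.

\begin{definition}
A \emph{curved category of degree $n\ge1$} is a triple $\bB=(\cB,U,w)$ of an additive category $\cB$, an additive automorphism $U$, and a natural transformation $w:1\to U^n$ with $Uw=wU$. The degree is part of the data, also when $w=0$. We write $\bB^\circ$ for the curved category $(\cB,U^n,w)$ of degree $1$.

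Let $N=gn\ge2$. A \emph{curved $N$-complex} is a sequence $X=(X^i,d^i:X^i\to X^{i+1})_{i\in\z}$ in $\cB$ with
\[
X^{i+g}=UX^i,\qquad d^{i+g}=Ud^i,\qquad d^{\{N\}}=w_{X^i}:X^i\to X^{i+N},
\]
where $d^{\{r\}}$ denotes a composite of $r$ consecutive differentials. A morphism is a family $(f^i)$ which commutes with $d$ and satisfies $f^{i+g}=Uf^i$. This defines a category $\CCC_N(\bB)$.
\end{definition}

Objects and morphisms are determined by one period, and we often specify only that. As usual, an autoequivalence $U$ can be replaced by an automorphism of an equivalent category.

\begin{example}\label{ex}
(1) In degree $1$, curved $N$-complexes are the factorizations of $w$ into $N$ factors. One may take modules over a ring with a central element $w$ and $U=1$. One may also take quasi-coherent sheaves on a scheme, with $U=-\otimes\mathcal{L}$ for a line bundle $\mathcal L$ and $w$ a section of $\mathcal L$.

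(2) Let $\cA$ be an additive category and $m\ge0$. Denote by $\CCC_N^{(m)}(\cA)$ the category of $\z/m$-graded $N$-complexes, where $\z/0=\z$. Let $\cA^{\z/p}$ be the category of $\z/p$-graded objects, with the shift $(\Theta M)_j=M_{j+1}$. If $N=gn$ and $m=gp$, regard $(\cA^{\z/p},\Theta,0)$ as a curved category of degree $n$. Since $(X^i)_j=(X^{i+gj})_0$, the assignment $X\mapsto((X^i)_0)_i$ identifies
\[
\CCC_N(\cA^{\z/p},\Theta,0)=\CCC_N^{(m)}(\cA).
\]
\end{example}

The following is known in degree $1$, see \cite{IKM1,Tr,LS}. We recall the argument to fix notation.

\begin{proposition}
With the termwise split exact sequences, $\CCC_N(\bB)$ is a Frobenius category. A morphism $f:X\to Y$ factors through a contractible object if and only if there are $h_t:X^{t+N-1}\to Y^t$ with $h_{t+g}=Uh_t$ and
\begin{equation}\label{htp}
f^i=\sum_{t=i-N+1}^{i}d^{\{i-t\}}\,h_t\,d^{\{t+N-1-i\}}\qquad(i\in\z).
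\end{equation}
\end{proposition}

\begin{proof}
For $M\in\cB$ and $s\in\z$, define $\mu^s(M)\in\CCC_N(\bB)$ by
\[
\mu^s(M)^i=\bigoplus_{j:\ 0\le i-s-jg<N}U^jM.
\]
The differential maps the summand $U^jM$ identically to $U^jM$ if $i-s-jg<N-1$, and by $w$ to $U^{j+n}M$ otherwise. There are natural bijections
\begin{equation}\label{adj}
\Hom(\mu^s(M),X)\simeq\Hom_\cB(M,X^s),\qquad
\Hom(X,\mu^s(M))\simeq\Hom_\cB(X^{s+N-1},M).
\end{equation}
The morphisms corresponding to $a:M\to X^s$ and $b:X^{s+N-1}\to M$ have, in degree $i$, the $j$-th components $d^{\{i-s-jg\}}U^ja$ and $(U^jb)d^{\{s+jg+N-1-i\}}$. Thus $\mu^s(M)$ is projective and injective. In every degree, each of the canonical morphisms
\[
\bigoplus_{s=0}^{g-1}\mu^s(X^s)\to X,\qquad X\to\bigoplus_{s=0}^{g-1}\mu^s(X^{s+N-1})
\]
has an identity component, so they are a deflation and an inflation. Hence there are enough projectives and injectives, and both are the retracts of finite sums of objects $\mu^s(M)$. By \eqref{adj}, formula \eqref{htp} says that $f$ factors through $\bigoplus_s\mu^s(Y^s)\to Y$.
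\end{proof}

The stable category is the \emph{homotopy category} $\KKK_N(\bB)$. For $N=2$, \eqref{htp} is the usual homotopy relation.

We shall shorten a curved $N$-complex $X$ in two ways. For $i\le j<i+N$, let
\[
X^{[i,j]}=\bigl(X^i\xarr{d^{\{j-i\}}}X^j\xarr{d^{\{N+i-j\}}}X^{i+N}\bigr)\in\CCC_2(\bB^\circ),
\]
where we display degrees $0,1,2$. Put $VX=X^{[0,1]}$. If $N-n\ge2$, let $\partial X\in\CCC_{N-n}(\bB)$ be obtained by deleting the terms of degree $\equiv1\pmod g$, composing the adjacent differentials, and renumbering so that $X^0$ stays in degree $0$.

As a sequence, $\mu^s(M)$ is a direct sum of $n$ sequences. Each consists of runs of $N$ equal terms joined by identities, with consecutive runs joined by $w$. Deleting terms only shortens the runs. So $(-)^{[i,j]}$ and $\partial$ send $\mu^s(M)$ to finite sums of objects of the same kind. They also preserve termwise split exact sequences, and hence induce triangle functors between homotopy categories.

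\begin{proposition}\label{detect}
Assume $N-n\ge2$, and let $X\in\CCC_N(\bB)$. If $VX$ and $\partial X$ are contractible, then so is $X$.
\end{proposition}

\begin{proof}
Let $\widetilde X$ be obtained from $X$ by replacing $X^0\xarr{d}X^1\xarr{d}X^2$ with $X^0\xarr{1}X^0\xarr{d^{\{2\}}}X^2$, and likewise for its translates. Then $\Hom(\widetilde X,X')\simeq\Hom(\partial X,\partial X')$ naturally in $X'$. Hence $\widetilde X$ is projective, that is, contractible. Let $\gamma:\widetilde X\to X$ be given by $\gamma^1=d$ and $\gamma^i=1$ for $i\not\equiv1\pmod g$.

Since $VX$ is contractible, there are $h:X^1\to X^0$ and $h':X^N\to X^1$ with
\[
1_{X^0}=hd+d^{\{N-1\}}U^{-n}h',\qquad 1_{X^1}=dh+h'd^{\{N-1\}}.
\]
Define $f:X\to X$ by \eqref{htp}, with $h_{1+jg}=U^jh'$ and all other $h_t=0$. Put
\[
c=\sum_{j=1-n}^{-1}d^{\{-1-jg\}}(U^jh')d^{\{N+jg-1\}}:X^1\to X^0.
\]
Then $f^0=d^{\{N-1\}}U^{-n}h'+cd$ and $f^1=h'd^{\{N-1\}}+dc$. Therefore
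\[
1-f^0=(h-c)d,\qquad 1-f^1=d(h-c).
\]
It follows that $e^1=h-c$ and $e^i=1-f^i$ for $i\not\equiv1\pmod g$ define a morphism $e:X\to\widetilde X$, and that $1_X=f+\gamma e$. Both summands vanish in $\KKK_N(\bB)$.
\end{proof}

\section{Derived categories of curved $N$-complexes}\label{sec:D}

From now on we put
\[
N_0=\max\{n,2\},\qquad \ell=1+(N-N_0)/n.
\]
Thus $\ell=N-1$ if $n=1$, and $\ell=g$ if $n\ge2$. For $X\in\CCC_N(\bB)$, set
\[
G_rX=X^{[0,r]}\in\CCC_2(\bB^\circ)\quad(1\le r<\ell),\qquad
G_\ell X=\partial^{\ell-1}X\in\CCC_{N_0}(\bB).
\]
We have $V\partial^{r-1}X=X^{[0,r]}$ for $1\le r\le\ell$. Hence Proposition \ref{detect} and induction give:
\begin{equation}\label{joint}
X\text{ is contractible if and only if }G_1X,\dots,G_\ell X\text{ are contractible.}
\end{equation}

\subsection{Acyclic objects}

A curved category $\bE=(\cE,U,w)$ is \emph{exact} if $\cE$ is an exact category and $U^{\pm1}$ are exact. Then $\CCC_N(\bE)$ is an exact category with the termwise conflations. Lemma \ref{null} applies to it, with $\cS$ the termwise split sequences.

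\begin{definition}\label{derived}
We put $\DDD_N^\natural(\bE)=\KKK_N(\bE)/\cN$ for the following null classes $\cN$.
\begin{enumerate}
\item For $\natural=\mathrm{abs}$, the smallest null class.
\item For $\natural=\mathrm{co}$ (resp., $\mathrm{ctr}$), the smallest null class closed under coproducts (resp., products). Here $\cE$ is assumed to have exact coproducts (resp., products).
\item For $\natural=$ nothing, the class of \emph{acyclic} objects, that is, of those $X$ for which all the complexes $X^{[i,j]}$ are exact. Here $w=0$, and $\cE$ is assumed to be idempotent complete.
\end{enumerate}
\end{definition}

The class in (3) is a null class because exact complexes form one \cite{Ne}, \cite[Section 11]{Ke}. For $\z$-graded complexes it gives the derived categories of \cite{IKM1,FS1}. A morphism with acyclic cone is a \emph{quasi-isomorphism}. For $N=2$, (1) and (2) agree with the definitions by totalizations in \cite{Po}, since the totalization of a conflation is an extension of two contractible objects.

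The next lemma is a form of the hexagon argument of \cite{Ka,D}.

\begin{lemma}\label{acyclic}
In the setting of Definition \ref{derived}(3), $X$ is acyclic if and only if $G_1X,\dots,G_\ell X$ are acyclic.
\end{lemma}

\begin{proof}
The `only if' part is clear. Exactness of $X^{[i,j]}$ depends only on the unordered pair of residues of $i$ and $j$ modulo $N$. Write $i\sim j$ if it holds. For $i<j<k<i+N$, there is a termwise split exact sequence
\[
0\to X^{[i,j]}\to X^{[i,k]}\oplus X^{[j,j]}\to X^{[j,k]}\to0
\]
whose components are identities and powers of $d$, up to sign. Since $X^{[j,j]}$ is contractible, $\sim$ is an equivalence relation on $\z/N$. It is invariant under adding $g$. If all $G_rX$ are acyclic, then $0\sim r$ for $1\le r\le\ell$. As $\ell$ is $N-1$ or $g$, there is only one equivalence class.
\end{proof}

\subsection{Resolutions of sequences of $2$-complexes}

Here $\bB$ is any curved category. Let $\Seq_N(\bB)$ be the category whose objects $Y$ consist of \emph{components}
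\[
Y_1,\dots,Y_{\ell-1}\in\CCC_2(\bB^\circ),\qquad Y_\ell\in\CCC_{N_0}(\bB),
\]
together with \emph{transition maps}
\[
Y_1\xarr{\alpha_1}Y_2\to\cdots\to Y_{\ell-1}\xarr{\alpha_{\ell-1}}VY_\ell .
\]
Morphisms are families of morphisms between components, compatible with the transition maps. The morphisms $(1,d):X^{[0,r]}\to X^{[0,r+1]}$ make $(G_1,\dots,G_\ell)$ into a functor
\[
G:\CCC_N(\bB)\to\Seq_N(\bB).
\]
The aim of this subsection is to invert $G$ up to homotopy.

\begin{theorem}\label{inverse}
There are additive functors $P:\Seq_N(\bB)\to\Seq_N(\bB)$ and $F:\Seq_N(\bB)\to\CCC_N(\bB)$, and natural transformations $1\xleftarrow{\pi}P\xarr{\nu}GF$ and $\varepsilon:FG\to1$, with the following properties.
\begin{enumerate}
\item All components of $\pi_Y$, $\nu_Y$ and $G\varepsilon_X$ are homotopy equivalences.
\item $\varepsilon_X$ is a homotopy equivalence.
\item Each term of $PY$ and of $FY$ is, naturally in $Y$, a finite direct sum of objects $U^jY_r^i$.
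\end{enumerate}
\end{theorem}

We first describe the image of $G$.

\begin{lemma}\label{image}
$G$ is an isomorphism onto the full subcategory of those $Y$ whose transition maps are identities in degree $0$.
\end{lemma}

\begin{proof}
We may assume $\ell>1$. Let $Y$ be such an object and $Z=Y_\ell$. Since the transition maps commute with differentials, $d_Z^0$ factors as
\[
Z^0=Y_1^0\xarr{d}Y_1^1\xarr{\alpha_1^1}\cdots\to Y_{\ell-1}^1\xarr{\alpha^1_{\ell-1}}Z^1 .
\]
Insert this factorization and its translates under $U$ into $Z$. This gives a sequence $X$ with $X^0=Z^0$ and $X^r=Y_r^1$ for $1\le r\le\ell$. For the same reason, the differentials of $Y_r$ for $r<\ell$ are $d^{\{r\}}:X^0\to X^r$ and $d^{\{N-r\}}:X^r\to X^N$. Hence $d^{\{N\}}=w$ holds on the inserted terms. It holds on the other terms because $Z\in\CCC_{N_0}(\bB)$. So $X$ is the unique object with $GX=Y$.

The components $f_r$ of a morphism between two such objects agree in degree $0$. Inserting $f_1^1,\dots,f_{\ell-1}^1$ into $f_\ell$ gives its unique preimage.
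\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
For $M\in\cB$, consider the contractible objects
\[
L(M)=\mu^0(M)=(M\xarr{1}M\xarr{w}U^nM),\qquad
I(M)=\mu^{-1}(M)=(M\xarr{w}U^nM\xarr{1}U^nM)
\]
of $\CCC_2(\bB^\circ)$, and $J(M)=\mu^{1-N_0}(M)$ of $\CCC_{N_0}(\bB)$. By \eqref{adj}, each $A\in\CCC_2(\bB^\circ)$ has natural morphisms $L(A^0)\to A\xarr{\eta}I(A^0)$ which are identities in degree $0$. The inclusion of $M$ in $J(M)^{1-N_0}=(VJ(M))^{-1}$ gives a natural morphism $\kappa:I(M)\to VJ(M)$. In degree $0$, it is the inclusion of the summand $M$ of $J(M)^0$.

\emph{Step 1: the cylinder.} For $Y\in\Seq_N(\bB)$, put $C_r=Y_1^0\oplus\cdots\oplus Y_{r-1}^0$. Define the components of $PY$ by
\[
P_r=Y_r\oplus I(C_r)\quad(r<\ell),\qquad P_\ell=Y_\ell\oplus J(C_\ell).
\]
The transition maps are
\[
\left(\begin{smallmatrix}\alpha_r&0\\0&1\\ \eta&0\end{smallmatrix}\right):
Y_r\oplus I(C_r)\to Y_{r+1}\oplus I(C_r)\oplus I(Y_r^0)=Y_{r+1}\oplus I(C_{r+1}),
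\]
where for $r=\ell-1$ we read $VY_\ell$ for $Y_{r+1}$ and compose with $1\oplus\kappa$. The projections define $\pi_Y:PY\to Y$, and they are homotopy equivalences.

For $r<\ell$, let $\beta_r:P_r^0\to P_\ell^0$ be the composite of the transition maps in degree $0$. The object $P_r^0=C_{r+1}$ is a summand of $C_\ell$, which is a summand of $J(C_\ell)^0$. This gives a natural decomposition $P_\ell^0=P_r^0\oplus D_r$, in which $\beta_r=\binom{1}{*}$ and $D_r$ is a finite sum of objects $U^jY_s^0$. So $\beta_r$ is a naturally split monomorphism with cokernel $D_r$.

\emph{Step 2: the push-out.} Put $Q_\ell=P_\ell$. For $r<\ell$, let $Q_r$ be the push-out of
\[
P_r\longleftarrow L(P_r^0)\xarr{L(\beta_r)}L(P_\ell^0).
\]
It exists, and there is a termwise split exact sequence $0\to P_r\to Q_r\to L(D_r)\to0$. Thus $P_r\to Q_r$ is a homotopy equivalence. The left arrow above is the identity in degree $0$, so we can take $Q_r^0=P_\ell^0$. In degree $1$ we have $Q_r^1\simeq P_r^1\oplus D_r$ naturally.

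The transition maps of $PY$, together with the identity of $L(P_\ell^0)$ and the morphism $L(P_\ell^0)\to VP_\ell$, induce morphisms $Q_1\to\cdots\to Q_{\ell-1}\to VQ_\ell$. They are identities in degree $0$. By Lemma \ref{image}, this object equals $GFY$ for a unique $FY\in\CCC_N(\bB)$. We obtain $\nu_Y:PY\to GFY$.

\emph{Step 3: the universal property.} Any morphism $f:PY\to GX$ factors uniquely through $\nu_Y$. Indeed, all components of a factorization must equal $f_\ell^0$ in degree $0$. By \eqref{adj}, this prescribes a morphism $L(P_\ell^0)\to G_rX$. It agrees with $f_r$ on $L(P_r^0)$, because $f_r^0=f_\ell^0\beta_r$. The resulting morphisms $Q_r\to G_rX$ commute with the transition maps, as one checks on $P_r$ and on $L(P_\ell^0)$.

Since $G$ is fully faithful, $F$ is therefore an additive functor and $\nu$ is natural. Moreover $\pi_{GX}=G(\varepsilon_X)\nu_{GX}$ for a unique natural $\varepsilon_X:FGX\to X$. Now (1) and (3) follow from Steps 1 and 2. By (1), each triangle functor $G_r$ annihilates the cone of $\varepsilon_X$. So (2) follows from \eqref{joint}.
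\end{proof}

In every degree, this reduces $N$-complexes to $2$-complexes and a single $N_0$-complex.

\begin{corollary}
In the setting of Definition \ref{derived}(3), $G$ induces an equivalence between $\DDD_N(\bE)$ and the localization of $\Seq_N(\bE)$ at the componentwise quasi-isomorphisms.
\end{corollary}

\begin{proof}
By Lemma \ref{acyclic} applied to cones, $f$ is a quasi-isomorphism if and only if all $G_rf$ are. Apply Lemmas \ref{null}(1) and \ref{formal}.
\end{proof}

\section{Triangle equivalences in degrees one and two}\label{sec:eq}

When $n\le2$, the last component of a sequence is also a $2$-complex. In this section we deduce Theorem \ref{introA} from this observation.

\begin{definition}
Let $\bE=(\cE,U,w)$ be an exact curved category of degree $n\le2$, and $N=gn\ge2$. We define an exact curved category $\bR$ of degree $n$. In both cases $U$, $w$ and conflations are given vertexwise.
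\begin{enumerate}
\item If $n=1$, then $\bR=(\Mor_{N-2}(\cE),U,w)$.
\item If $n=2$, then $\bR=(\Mor^\vee_{N-2}(\cE),\sigma U,w)$, where $\Mor^\vee_{N-2}(\cE)$ is the category of diagrams
\[
A_1\to\cdots\to A_{g-1}\to C\leftarrow B_{g-1}\leftarrow\cdots\leftarrow B_1
\]
and $\sigma$ interchanges the two arms.
\end{enumerate}
\end{definition}

We have an isomorphism of categories $\CCC_2(\bR)\simeq\Seq_N(\bE)$. For $n=1$ this is clear, since $\ell=N-1$ and $V$ is the identity. For $n=2$, an object of $\CCC_2(\bR)$ is a diagram as above with compatible morphisms $A_r\to UB_r$, $B_r\to UA_r$ and $C\to UC$ satisfying $d^{\{2\}}=w$. It corresponds to
\[
Y_r=(A_r\to UB_r\to U^2A_r)\quad(r<g),\qquad Y_g=(C\to UC).
\]
The two arms give the transition maps in degrees $0$ and $1$. Thus we regard $G$ as an exact functor $\CCC_N(\bE)\to\CCC_2(\bR)$.

\begin{theorem}\label{main}
Let $\bE$ be an exact curved category of degree $1$ or $2$.
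\begin{enumerate}
\item The map $\cN\mapsto G^{-1}\cN$ is a bijection from the null classes of $\CCC_2(\bR)$ to those of $\CCC_N(\bE)$. For each $\cN$, the functor $G$ induces a triangle equivalence
\[
\KKK_N(\bE)/G^{-1}\cN\simeq\KKK_2(\bR)/\cN .
\]
\item In each case of Definition \ref{derived}, $G$ induces a triangle equivalence $\DDD_N^\natural(\bE)\simeq\DDD_2^\natural(\bR)$.
\end{enumerate}
\end{theorem}

The functor $G$ need not preserve contractible objects. The following lemma makes up for this.

\begin{lemma}\label{components}
Let $\cN$ be a null class of $\CCC_2(\bR)$.
\begin{enumerate}
\item A contractible object of $\CCC_2(\bR)$ has contractible components.
\item An object with contractible components belongs to $\cN$.
\item A componentwise homotopy equivalence is invertible in $\KKK_2(\bR)/\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Evaluate a contracting homotopy at the vertices.

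(2) Let $Y_{\ge r}$ be obtained from $Y$ by replacing $Y_1,\dots,Y_{r-1}$ with zero. There are conflations $Y_{\ge r+1}\to Y_{\ge r}\to Y_{(r)}$, where $Y_{(r)}$ has the single component $Y_r$. A contracting homotopy of $Y_r$, extended by zero, contracts $Y_{(r)}$. Hence $Y\in\cN$.

(3) By (1), taking a component is a triangle functor on homotopy categories. So (2) applies to the cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By \eqref{joint} and Lemma \ref{components}(2), $G$ sends contractible objects into $\cN$. By Lemma \ref{null}(3), $G^{-1}\cN$ is a null class, and $G$ induces a triangle functor between the quotients which reflects isomorphisms. Let $W$ be the class of morphisms of $\CCC_2(\bR)$ which are invertible in $\KKK_2(\bR)/\cN$. By Lemma \ref{null}(1), our functor is
\[
\CCC_N(\bE)[(G^{-1}W)^{-1}]\to\CCC_2(\bR)[W^{-1}].
\]
By Theorem \ref{inverse}(1) and Lemma \ref{components}(3), $W$ contains $\pi_Y$, $\nu_Y$ and $G\varepsilon_X$. So the functor is an equivalence by Lemma \ref{formal}.

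The functor $F$ is exact by Theorem \ref{inverse}(3). If $Y$ is contractible, then so are the components of $Y$, and hence those of $GFY$. Then $FY$ is contractible by \eqref{joint}. Thus $F^{-1}\cN'$ is a null class for each null class $\cN'$ of $\CCC_N(\bE)$. We have $F^{-1}G^{-1}\cN=\cN$, since $GFY\simeq Y$ in $\KKK_2(\bR)/\cN$. We have $G^{-1}F^{-1}\cN'=\cN'$ by Theorem \ref{inverse}(2).

(2) The mutually inverse maps $G^{-1}$ and $F^{-1}$ preserve inclusions, so they match the smallest null classes. If $\cE$ has coproducts (resp., products), then $G$ preserves them, and so does $F$ by Theorem \ref{inverse}(3). This settles the cases $\mathrm{co}$ and $\mathrm{ctr}$. Finally, a complex of diagrams is exact if and only if it is exact at each vertex, because the cycles at the vertices form a diagram. So the last case follows from Lemma \ref{acyclic}.
\end{proof}

\begin{remark}\label{bounded}
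Take $\bE=(\cA^\z,\Theta,0)$ of degree $1$, with $\cA$ abelian. Then Theorem \ref{main} gives \eqref{IKM}. The functors $G$, $P$ and $F$ preserve complexes bounded above or below, so the same proof applies to $\DDD^+$, $\DDD^-$ and $\DDD^{\mathrm b}$. An $N$-complex concentrated in degrees $1,\dots,N-1$ is sent by $G$ to the same diagram placed in degree $1$. So $\Sigma G$ has the normalization of \cite[Theorem 4.2]{IKM1}.
\end{remark}

We end this section with the application to homotopy categories.

\begin{corollary}\label{homotopy}
For a curved category $\bB=(\cB,U,w)$ of degree $1$, there is a triangle equivalence
\[
\KKK_N(\bB)\simeq\KKK_2(\Mor^{\mathrm{sm}}_{N-2}(\cB),U,w).
\]
In particular, $\KKK_N(\pj R,1,w)\simeq\KKK_2(\pj\opn{T}_{N-1}(R),1,w)$ for any central element $w$ of a ring $R$.
\end{corollary}

\begin{proof}
Give $\cB$ the split exact structure. The contractible objects then form a null class of $\CCC_N(\bB)$, so $\KKK_N(\bB)=\DDD_N^{\mathrm{abs}}(\bB)\simeq\DDD_2^{\mathrm{abs}}(\bR)$. We show that the canonical functor $\KKK_2(\Mor^{\mathrm{sm}}_{N-2}(\cB),U,w)\to\DDD_2^{\mathrm{abs}}(\bR)$ is an equivalence.

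Diagrams of split monomorphisms are projective in $\Mor_{N-2}(\cB)$. If $A\in\CCC_2(\bR)$ has such terms, then the usual complex of abelian groups $\Hom^\bullet(A,Y)$ is an exact functor of $Y$. So the objects $Y$ for which it is acyclic form a null class. Hence $\Hom_{\KKK_2(\bR)}(A,-)$ vanishes on the smallest null class, and the functor is fully faithful.

Given $Y\in\CCC_2(\bR)$, choose termwise split inflations $Y_s\to I_s$ with $I_s$ contractible. Put $A_r=Y_r\oplus\bigoplus_{s<r}I_s$, with transition maps as in Step 1 of the proof of Theorem \ref{inverse}. These are termwise split monomorphisms, and the projection $A\to Y$ is invertible in $\DDD_2^{\mathrm{abs}}(\bR)$ by Lemma \ref{components}(3). So the functor is dense. The last assertion follows from $\Mor^{\mathrm{sm}}_{N-2}(\pj R)\simeq\pj\opn{T}_{N-1}(R)$.
\end{proof}

\section{Derived categories of periodic $N$-complexes}\label{sec:per}

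For an abelian category $\cA$, let $\DDD_N^{(m)}(\cA)$ be the derived category of $\CCC_N^{(m)}(\cA)$, as in Definition \ref{derived}(3). It does not depend on the choice of $g$ in Example \ref{ex}(2). Theorem \ref{main} specializes as follows.

\begin{corollary}\label{periodic}
Assume that $p=2m/N$ is an integer.
\begin{enumerate}
\item If $p$ is even, then $\DDD_N^{(m)}(\cA)\simeq\DDD_2^{(p)}(\Mor_{N-2}(\cA))$.
\item If $p$ is odd, then $N$ is even and $\DDD_N^{(m)}(\cA)\simeq\DDD_2(\Mor^\vee_{N-2}(\cA)^{\z/p},\sigma\Theta,0)$, where the curved category has degree $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Example \ref{ex}(2) with $g=N$ in (1), and with $g=N/2$ in (2).
\end{proof}

In the present notation, a triangulated category is ordinary if it is triangle equivalent to $\DDD_2(\cH,S,0)$, with $(\cH,S,0)$ of degree $2$ and $\cH$ abelian. A \emph{length category} is a skeletally small abelian category whose objects have finite length. We now prove that Corollary \ref{periodic} covers all possible periods.

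\begin{theorem}\label{range}
For $N\ge2$ and $m\ge1$, the following conditions are equivalent.
\begin{enumerate}
\item $N$ divides $2m$.
\item $\DDD_N^{(m)}(\cA)$ is ordinary for every abelian category $\cA$.
\item $\DDD_N^{(m)}(\Mod k)$ or $\DDD_N^{(m)}(\fmod k)$ is ordinary for some field $k$.
\item There is a triangle equivalence $\DDD_N^{(m)}(\cA)\simeq\DDD_2(\cH,S,0)$ for some length categories $\cA\neq0$ and $\cH$, with $(\cH,S,0)$ of degree $2$.
\end{enumerate}
\end{theorem}

We begin with Grothendieck groups. For $(\cH,S,0)$ of degree $N$, let $\iota:\cH\to\DDD_N(\cH,S,0)$ send $M$ to the object with $X^0=M$ and $d=0$.

\begin{lemma}\label{K0}
Let $(\cH,S,0)$ have degree $N$, with $\cH$ abelian and skeletally small. Then $\iota$ induces an isomorphism
\[
K_0(\cH)/(1+S+\cdots+S^{N-1})K_0(\cH)\simeq K_0(\DDD_N(\cH,S,0)).
\]
\end{lemma}

\begin{proof}
Short exact sequences give triangles, and the contractible object $\mu^{1-N}(M)$ is filtered by $\iota M,\iota SM,\dots,\iota S^{N-1}M$. So the map is well defined. Any $X$ is filtered by the subobjects $Z_r=\opn{Ker}d^{\{r\}}$ for $0\le r\le N$, whose successive quotients have zero differential. Hence $[X]=[\iota X^0]$, and the map is surjective.

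If $X$ is acyclic, then $d^{\{r\}}$ induces $Z^0_{r+1}/Z^0_r\simeq S^rZ^0_1$ for $0\le r<N$, because $\opn{Ker}d=\opn{Im}d^{\{N-1\}}\subset\opn{Im}d^{\{r\}}$. Thus $X\mapsto[X^0]$, with values in the left-hand group, is additive on short exact sequences and vanishes on acyclic objects. It therefore defines a left inverse.
\end{proof}

\begin{lemma}\label{torsion}
\begin{enumerate}
\item Let $\cA\neq0$ be a length category, $m\ge1$, $g=\gcd(N,m)$ and $n=N/g$. Then $K_0(\DDD_N^{(m)}(\cA))$ is a non-empty direct sum of copies of $\z^{g-1}\oplus\z/n$.
\item Let $S$ be an automorphism of a length category $\cH$. Then $K_0(\cH)/(1+S)K_0(\cH)$ is a direct sum indexed by the $S$-orbits of isomorphism classes of simple objects. An orbit of odd finite size contributes $\z/2$, and any other orbit contributes $\z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{K0} to $(\cA^{\z/m},\Theta,0)$. Each simple object of $\cA$ contributes $\z[t]/\mathfrak a$, where $\mathfrak a=(t^m-1,\,1+t+\cdots+t^{N-1})$. The ideal $\mathfrak a$ contains $t^N-1$, and hence $t^g-1$. So
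\[
\mathfrak a=\bigl(t^g-1,\ n(1+t+\cdots+t^{g-1})\bigr),
\]
and $\z[t]/\mathfrak a\simeq\z^g/\z(n,\dots,n)\simeq\z^{g-1}\oplus\z/n$.

(2) The simple objects form a basis of $K_0(\cH)$, which $S$ permutes.
\end{proof}

In Theorem \ref{range}(3), no finiteness is imposed on $\cH$, and the equivalence need not be $k$-linear. The next result shows that a length category is present nevertheless.

\begin{proposition}\label{length}
Let $k$ be a field, $m\ge1$, and $\cT_0=\DDD_N^{(m)}(\fmod k)$. Let $\cT$ be $\cT_0$ or $\DDD_N^{(m)}(\Mod k)$. Suppose $\cT\simeq\DDD_2(\cH,S,0)$, with $(\cH,S,0)$ of degree $2$ and $\cH$ abelian. Then the objects of finite length in $\cH$ form a length category $\cH_0$, and
\[
K_0(\cT_0)\simeq K_0(\cH_0)/(1+S)K_0(\cH_0).
\]
\end{proposition}

\begin{proof}
The objects of $\CCC_N^{(m)}(\Mod k)$ are the modules over a self-injective Nakayama algebra of Loewy length $N$. Each is a direct sum of uniserial modules \cite{EG}, and the acyclic uniserial modules are the projective ones. So $\cT$ is a stable module category. Its thick subcategory $\cT_0$ has finite-dimensional morphism spaces and finitely many indecomposables, and each object of $\cT$ is a direct sum of these.

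Identify $\cT$ with $\DDD_2(\cH,S,0)$. Homology in degree $0$ is a homological functor $H:\cT\to\cH$ which reflects isomorphisms and satisfies $H\iota=1$. For now, define $\cH_0=\{M\in\cH\mid\iota M\in\cT_0\}$.

\emph{Step 1: a direct summand $X$ of $\iota M$ is isomorphic to $\iota HX$.} Take $a:X\to\iota M$ and $b:\iota M\to X$ with $ba=1$. The morphism $\iota(Hb)a:X\to\iota HX$ is sent to the identity by $H$, so it is an isomorphism.

\emph{Step 2: $\cH_0$ consists of the objects of finite length.} Choose $E\in\cH_0$ such that $\iota E$ is the direct sum of those indecomposables of $\cT_0$ which lie in the essential image of $\iota$. By Step 1 and $H\iota=1$, we have $\cH_0=\add E$. In particular, $\cH_0$ is skeletally small.

The ring homomorphism $k\to\End_\cT(\iota E)\xarr{H}\End_\cH(E)$ makes $\Hom_\cH(E,-)$ a left exact functor to $k$-vector spaces. Put $\delta(M)=\dim_k\Hom_\cH(E,M)$. The map
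\[
H:\Hom_\cT(\iota E,\iota M)\to\Hom_\cH(E,M)
\]
is $k$-linear and surjective, so $\delta$ is finite on $\cH_0$. If $M\notin\cH_0$, then $\iota M$ is an infinite direct sum of indecomposables. By Step 1, $M$ then has direct summands which are sums of arbitrarily many non-zero summands of $E$, so $\delta(M)$ is infinite. Hence $\cH_0=\{M\mid\delta(M)<\infty\}$, and this is closed under subobjects.

If $M''\subsetneq M'\subset M\in\cH_0$, then $\delta(M'')<\delta(M')$, because $M'\in\add E$. So $M$ has finite length. Conversely, if $M$ is simple, then $\iota M$ is indecomposable, so $M\in\cH_0$. Since $\cH_0$ is closed under extensions, it contains all objects of finite length.

\emph{Step 3: each $X\in\cT_0$ lies in a triangle $\iota M_1\to X\to\iota M_2\to\Sigma\iota M_1$ with $M_1,M_2\in\cH_0$.} The exact sequence $0\to\opn{Ker}d\to X\to X/\opn{Ker}d\to0$ in $\CCC_2(\cH,S,0)$ gives a triangle
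\[
\iota M'\to X\xarr{f}\iota M\to\Sigma\iota M'
\]
with $M,M'\in\cH$. Since $X\in\cT_0$, the morphism $f$ factors through finitely many indecomposable summands of $\iota M$. So we can write $\iota M=A\oplus A'$ with $A\in\cT_0$ and $f=\binom{f_0}{0}$. The cocone $C$ of $f_0$ belongs to $\cT_0$, and $\iota M'\simeq C\oplus\Sigma^{-1}A'$. By Step 1, the triangle $C\to X\to A\to\Sigma C$ has the required form.

\emph{Step 4: the Grothendieck group.} We have $\iota SM\simeq\Sigma\iota M$. By Steps 2 and 3, $\iota$ induces a surjection $K_0(\cH_0)/(1+S)K_0(\cH_0)\to K_0(\cT_0)$, and $H(\cT_0)\subset\cH_0$. A triangle $X\to Y\to Z\to\Sigma X$ in $\cT_0$ gives an exact sequence
\[
0\to K\to HX\to HY\to HZ\to SK\to0
\]
in $\cH_0$. Thus $[HX]-[HY]+[HZ]=(1+S)[K]$, and $X\mapsto[HX]$ defines a left inverse of this surjection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
By Corollary \ref{periodic}, (1) implies (2) and (4). Clearly (2) implies (3).

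Assume (3) or (4), and put $\cA=\fmod k$ in case (3). By Proposition \ref{length} or Lemma \ref{K0}, respectively, $K_0(\DDD_N^{(m)}(\cA))$ is a group as in Lemma \ref{torsion}(2). So its torsion is killed by $2$. By Lemma \ref{torsion}(1), it has an element of order $N/\gcd(N,m)$. This number therefore divides $2$, which is (1).
\end{proof}

\begin{remark}\label{twist}
Suppose that the ordinary category in (3) or (4) is an untwisted one, $\DDD_2^{(p)}(\cH')$ with $p\ge0$. Then all orbits in Lemma \ref{torsion}(2) have the same size, so the Grothendieck group is free or killed by $2$. For $N\ge3$, Lemma \ref{torsion}(1) then forces $N\mid m$. Thus the twist in Corollary \ref{periodic}(2) cannot be removed. The first instance is $N=4$, $m=2$, where $K_0(\DDD_4^{(2)}(\fmod k))\simeq\z\oplus\z/2$.
\end{remark}

\begin{example}
For $N\ge3$, the derived category of ungraded $N$-differential vector spaces is not ordinary. In particular, it is not triangle equivalent to the derived category of any DG ring with zero differential. It matters here that the potential on the other side is also zero: by \cite{E}, $\DDD_N^{(1)}(\fmod k)$ is equivalent to the homotopy category of matrix factorizations of $x^N$ over $k[[x]]$.
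\end{example}

\end{document}
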